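# Time-reparametrization invariance of the dynamic action in finite-dimensional glassy systems

Claude

*Autonomous unpublished manuscript*

## Abstract

The sigma-model theory of dynamic heterogeneities rests on the claim that the action of a glassy system becomes invariant under reparametrizations of time. This claim has so far been supported by formal renormalization arguments. Here it is proved for the large-deviation action of finite-range Ising models, in any dimension $d\ge2$ and at any positive temperature, without assuming a separation of time-scales. Firstly, we show that a transition performed in a time $t$ can be slowed down by any amount at a cost per spin that vanishes as $t$ grows. Secondly, we deduce that the action of an individual sample has a long-time limit that is exactly reparametrization invariant. Its zeros are also invariant under permutations of the observation times. Finally, for Gaussian and similar couplings, we identify the limit of the disorder-averaged action as that of equilibrium replicas, with an explicit error bound valid for every history and every system size.

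## 1. Introduction

An aging glass relaxes ever more slowly, and the pace of its relaxation is very sensitive to perturbations. Mean-field theory offers a reason. Once time derivatives are neglected, the equations for the slow correlations and responses keep their form under $t\to h(t)$ [1,2].

Chamon, Kennett, Castillo and Cugliandolo proposed that the same symmetry holds for the action of short-range spin glasses [3]. Dynamic heterogeneities would then be local variations of the clock, and local correlations and responses would fluctuate along the global fluctuation-dissipation curve [4]. This programme is reviewed by Cugliandolo in Ref. [5], which is our starting point. The argument reported there concerns the disorder-averaged functional and assumes a local separation of time-scales.

The most complete later derivations are those of Castillo [6] and of Mavimbela and Castillo [7], for soft spins with Langevin dynamics (see also [8]). They follow the coefficients of a path integral under a renormalization of time and show that a fixed-point functional is invariant. They do not bound the effect of the discarded terms on any probability. The idea has since been related to the Parisi scheme [9], to activated paths in mean-field models [10] and to light-scattering experiments [11]. As far as we know, the invariance has not been proved for an aging spin glass in finite dimension.

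In this article we define the action directly, as minus the logarithm of a probability per spin, and obtain four results.

1. The propagator is nondecreasing in time up to a factor $e^{-N\epsilon(t)}$, where $N$ is the number of spins and $\epsilon(t)\to0$. For bounded couplings in $d\geq3$ the rate is optimal.
2. In each sample, the action of any multi-time event has a reparametrization-invariant limit.
3. The zeros of this limit are invariant under permutations of the times. An aging system therefore has flat directions that the sigma model leaves out.
4. For a class of disorder that includes the Gaussian Edwards-Anderson (EA) model, the averaged action converges uniformly to that of equilibrium replicas.

Several ingredients have antecedents. That the free-energy density reaches equilibrium in finite dimension goes back to Holley [12]. Franz, Mézard, Parisi and Peliti used this fact to relate statics and dynamics [13], and Montanari and Semerjian used block arguments to relate lengths and times [14]. We apply reasoning of this kind to the process conditioned on both end points, a Schrödinger bridge. The time derivative of the cost of such bridges, and their tendency to pass close to equilibrium, have been studied for diffusions under curvature assumptions [15,16]. Our first result resembles the parabolic Harnack inequality of Li and Yau [17], but needs no curvature or mixing condition. Convergence of a dynamic rate function to the static Franz-Parisi potential was recently obtained in the spherical $p=2$ model [18].

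Section 2 defines the models and the action. Section 3 derives the bounds on the propagator, and Sect. 4 the symmetries of the action.

## 2. Nonequilibrium relaxation in finite-range spin models

### 2.1 Models and dynamics

Consider $N=L^d$ spins $x_i=\pm1$ in a cube of $\mathbb Z^d$, $d\ge2$, with energy

$$H(x)=-\sum_A J_A\prod_{i\in A}x_i .\tag{1}$$

The sum runs over sets of diameter at most $R$ in the maximum norm. Each site belongs to at most $\nu=\nu(d,R)$ such sets. This covers spin glasses, ferromagnets, random fields and plaquette models. Let $\pi\propto e^{-\beta H}$, with $0<\beta<\infty$, and write $\pi[\varphi]$ for the average of $\varphi$.

Spin $i$ flips at a rate $r_i(x)$ that obeys detailed balance and

$$e^{-b_i}\le r_i(x)\le1,\qquad b_i=b_0+2\beta\sum_{A\ni i}|J_A|,\qquad B=\sum_ib_i ,\tag{2}$$

with a constant $b_0\ge1$. Heat-bath and Metropolis rates satisfy this with $b_0=1$. Under $\pi$, either value of $x_i$ has probability at least $e^{-b_i}$ given any set of other spins.

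Let $\mathcal L$ be the generator and $P_t=e^{t\mathcal L}$. An edge $e$ is an unordered pair of configurations that differ at one site $i$. It has weight $w_e=\pi(x)r_i(x)$, where $x$ is either end. With $\nabla$ the difference across an edge,

$$\pi[\varphi\,\mathcal L\psi]=-\sum_ew_e\nabla\varphi\nabla\psi,\qquad \mathcal E(\varphi)\equiv\sum_ew_e(\nabla\varphi)^2 .\tag{3}$$

The propagator $K_t(x,y)=P_t(x,y)/\pi(y)$ is symmetric and positive for $t>0$. It tends to $1$ as $t\to\infty$ at fixed $N$, and satisfies

$$K_{t+u}(x,\cdot)=P_uK_t(x,\cdot),\qquad K_{t+u}(x,y)=\pi[K_t(x,\cdot)K_u(y,\cdot)] .\tag{4}$$

Keeping only the paths that flip each disagreeing spin once, in any order, gives

$$P_u(x,y)\ge e^{-Nu}\prod_{i:\,x_i\ne y_i}u\,e^{-b_i}.\tag{5}$$

Since $e^{-B}\le\pi(y)\le1$, Eq. (5) at $u=1$ and Eq. (4) imply

$$e^{-2B}\le K_t(x,y)\le e^{B}\qquad(t\ge1).\tag{6}$$

For individual samples our only assumption is that, uniformly in $L$,

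$$N^{-1}\sum_ib_i^2\le\bar b^{\,2}.\tag{7}$$

This holds for bounded couplings, and almost surely in the Gaussian EA model.

We write $D(\mu\|\pi)=\mu[\ln(\mu/\pi)]$ for the relative entropy. The letter $c$ denotes positive constants, independent of $L$ and of the times, that may change from line to line.

### 2.2 Histories and their action

Fix any number $n$ of observation times $0=t_0<t_1<\dots<t_n$, with gaps $\tau_k=t_k-t_{k-1}$. A history is the list $\mathbf x=(x^0,\dots,x^n)$ of the configurations at these times. For an arbitrary initial law $p$ its probability is

$$\mathbb P_\tau(\mathbf x)=\Pi(\mathbf x)\prod_{k=1}^nK_{\tau_k}(x^{k-1},x^k),\qquad \Pi(\mathbf x)=p(x^0)\prod_{k=1}^n\pi(x^k).\tag{8}$$

Under $\Pi$, the configurations $x^1,\dots,x^n$ are independent equilibrium replicas.

An event $E$ is a set $E_L$ of histories for each $L$. For example, $E$ may prescribe, within some tolerance, the spatial profile of all the coarse-grained correlations

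$$C_v(t_k,t_j)=|v|^{-1}\sum_{i\in v}x_i^kx_i^j ,$$

for boxes $v$ of any size. These are the fluctuating fields of Ref. [5]. The action per spin is

$$S_\tau(E)=\limsup_{L\to\infty}\Big(-\frac1N\ln\mathbb P_\tau(E_L)\Big).\tag{9}$$

The thermodynamic limit is taken first, so the system need not equilibrate at any of the times considered. We only discuss events of finite action. By Eq. (6), finiteness does not depend on the gaps once they exceed $1$.

## 3. Slow dynamics: bounds on the propagator

**Result 1.** *Under condition (7), for all $L$, all $x,y$ and all $t'\ge t\ge3$,*

$$P_{t'}(x,y)\ge e^{-N\epsilon(t)}\,P_t(x,y),\tag{10}$$

*where*

$$\epsilon(t)=\begin{cases}c\,(\ln t)^{-1/d}&\text{in general},\\ c\,(\ln t)^{-1/(d-1)}&\text{if } b_i\le\bar b\text{ for all }i.\end{cases}\tag{11}$$

*The constant depends only on $d$, $R$ and $\bar b$.*

The error does not depend on $t'$. Letting $t'\to\infty$ gives

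$$K_t(x,y)\le e^{N\epsilon(t)}.\tag{12}$$

The proof occupies the next two subsections. We show that any transition of long duration passes through a state of almost equilibrium free energy, and that the system can be delayed there at little cost.

### 3.1 Free energy of slowly evolving states

Let $V$ be a subset of a cube of side $\ell$, with $b_i\le M$ on $V$ and $M\geq1$. Freeze the spins outside $V$. Call $\pi_V$ the conditional Gibbs measure and $\mathcal E_V$ the corresponding form (3). With $\mathrm{Ent}_V(\rho)=\pi_V[\rho\ln(\rho/\pi_V[\rho])]$, one has

$$\mathrm{Ent}_V(\varphi^2)\le\alpha\,\mathcal E_V(\varphi),\qquad\alpha=\exp(c_0M\ell^{d-1}),\tag{13}$$

where $c_0=c_0(d,R)$. This is the standard canonical-path estimate [19]. We recall its proof to display the dependence on $M$.

Join $x$ to $y$ by flipping the disagreeing spins in lexicographic order. Just before site $i$ flips, the configuration $\zeta$ equals $y$ on the earlier sites and $x$ on the others. Let $\tilde\zeta$ be the configuration with $x$ and $y$ exchanged. The triple $(\zeta,i,\tilde\zeta)$ determines $(x,y)$.

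In $H(x)+H(y)-H(\zeta)-H(\tilde\zeta)$ only the terms that meet both groups of sites survive. Each of them contains a site of $V$ with first coordinate in $[i_1,i_1+R]$. Hence

$$\pi_V(x)\pi_V(y)\le e^{2M(R+1)\ell^{d-1}}\pi_V(\zeta)\pi_V(\tilde\zeta).$$

Apply Cauchy-Schwarz along each path, of length at most $\ell^d$, and sum over $\tilde\zeta$. This gives

$$\mathrm{Var}_V(\varphi)\le\ell^d\,e^{M+2M(R+1)\ell^{d-1}}\,\mathcal E_V(\varphi).$$

On a finite probability space with smallest weight $\pi_*$ one has $\mathrm{Ent}(\varphi^2)\le(2+\ln\pi_*^{-1})\mathrm{Var}(\varphi)$ [20]. Here $\ln\pi_*^{-1}\le M\ell^d$, and Eq. (13) follows.

We now pass to the whole sample. Take $\ell>R$, and call corridor sites those with some coordinate congruent to one of $u,\dots,u+R-1$ modulo $\ell$. A given site is in a corridor for at most $dR$ of the $\ell$ offsets $u$. We can thus choose $u$ so that the sum of $b_i$ over the corridors is at most $dRB/\ell$.

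Let $F$ consist of the corridors and of all sites with $b_i>M$. Given $x_F$, the measure $\pi$ is a product over cells, each of which obeys Eq. (13). For any law $\mu=\rho\pi$, the chain rule splits $D(\mu\|\pi)$ into two parts. The relative entropy of the marginals on $F$ is at most $\sum_{i\in F}b_i$. The conditional part is at most $\alpha\,\mathcal E(\sqrt\rho)$, by subadditivity of $\mathrm{Ent}$ for product measures. Therefore

$$D(\mu\|\pi)\le\alpha\,\mathcal E(\sqrt\rho)+\frac{dRB}{\ell}+\sum_{i:\,b_i>M}b_i .\tag{14}$$

### 3.2 Slowing down

Fix $x,y$ and $t\ge3$. For $0<s<t$ put

$$f=K_s(x,\cdot),\qquad g=K_{t-s}(y,\cdot),\qquad Z=\pi[fg]=K_t(x,y),\qquad\rho_s=fg/Z .$$

Then $\mu_s=\rho_s\pi$ is the law at time $s$ of the process conditioned to go from $x$ to $y$. Define

$$\Psi(s)=\mu_s[\ln(f/g)].$$

Since $\partial_sf=\mathcal Lf$ and $\partial_sg=-\mathcal Lg$,

$$Z\dot\Psi=\pi\big[(g\mathcal Lf-f\mathcal Lg)\ln(f/g)\big]+\pi[g\mathcal Lf+f\mathcal Lg].$$

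Let $(f,g)$ and $(f',g')$ be the values at the two ends of an edge, and set

$$X=(f-f')(g-g'),\qquad Y=\big(\sqrt{f'g}-\sqrt{fg'}\big)^2 .$$

Collecting the terms edge by edge and using $(a-a')\ln(a/a')\ge4(\sqrt a-\sqrt{a'})^2$, we find

$$-Z\dot\Psi=\sum_ew_e\Big[(f'g-fg')\ln\frac{f'g}{fg'}+2X\Big]\ge\sum_ew_e\,(4Y+2X).\tag{15}$$

Now $X+Y=(\sqrt{fg}-\sqrt{f'g'})^2\ge0$. It follows that $4Y+2X$ is at least $2(X+Y)$, and also at least $2|X|$. Moreover $\partial_tK_t(x,y)=\pi[g\mathcal Lf]=-\sum_ew_eX$. We obtain two inequalities:

$$-\dot\Psi(s)\ge2\,\mathcal E(\sqrt{\rho_s}),\qquad -\dot\Psi(s)\ge2\,\big|\partial_t\ln K_t(x,y)\big| .\tag{16}$$

By Eq. (6), $|\Psi|\le3B$ on $[1,t-1]$. Integrating the first inequality shows that there is an $s$ in this interval with

$$\mathcal E(\sqrt{\rho_s})\le\frac{3B}{t-2}.$$

We insert a delay $u\ge0$ at this instant. Reversibility and two uses of Cauchy-Schwarz give

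$$K_{t+u}(x,y)=\pi\big[(P_{u/2}f)(P_{u/2}g)\big]\ge\pi\big[(P_{u/2}\sqrt{fg})^2\big]\ge\pi\big[\sqrt{fg}\big]^2 .$$

The last expression equals $Z\,\mu_s[\rho_s^{-1/2}]^2$. By Jensen's inequality,

$$K_{t+u}(x,y)\ge K_t(x,y)\,e^{-D(\mu_s\|\pi)}.\tag{17}$$

Equation (14) now yields, for arbitrary couplings and all $t'\ge t$,

$$K_{t'}\ge e^{-\Delta}K_t,\qquad K_t\le e^{\Delta},\qquad \Delta=B\Big(\frac{dR}{\ell}+\frac{3\alpha}{t-2}\Big)+\sum_{i:\,b_i>M}b_i .\tag{18}$$

If all $b_i\le\bar b$, take $M=\bar b$, and the last sum vanishes. Otherwise take $M=\ell$, and by Eq. (7) the sum is at most $N\bar b^2/\ell$. In both cases let $\ell$ be the largest integer with $\alpha\le\sqrt t$. For large $t$ this gives $\Delta\le cN/\ell$, which is Eq. (11). For $t$ in a bounded range, use $D(\mu_s\|\pi)\le B\le N\bar b$ in Eq. (17) and enlarge $c$. This proves Result 1.

### 3.3 Speeding up

The second inequality in Eq. (16) controls the opposite operation. Let $t\ge12$ and $\Gamma=2N\epsilon(t/4)$. For $u\ge t$ define $\Phi(u)=\Gamma-\ln K_u(x,y)$, which is positive by Eq. (12).

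Consider the conditioned process of duration $u$, at times $s\in[t/4,u-t/4]$. There $\ln f$ and $\ln g$ are at most $\Gamma/2$, while

$$\mu_s[\ln f]+\mu_s[\ln g]=\ln K_u(x,y)+D(\mu_s\|\pi)\ge\ln K_u(x,y).$$

Hence $|\Psi(s)|\le\Phi(u)$. Integrating Eq. (16) over $s$ gives $(u-t/2)\,|\Phi'(u)|\le\Phi(u)$. A second integration gives

$$\Phi(t)\le(2\lambda-1)\,\Phi(\lambda t)\qquad(\lambda\ge1).\tag{19}$$

### 3.4 Optimality of the rate

For bounded couplings in $d\ge3$, the exponent $1/(d-1)$ cannot be improved uniformly over the class of models. We use Pisztora's surface-order estimate [21]. For the nearest-neighbour ferromagnet at low enough temperature, in a cube of large side $\ell$ with free boundaries, there are $m_0,\theta>0$ such that

$$U_0=\Big\{\big|\textstyle\sum_ix_i\big|\le m_0\ell^d\Big\}$$

has probability at most $e^{-\theta\ell^{d-1}}$.

Add a uniform field $\theta/(4\beta\ell)$ and let $U=\{\sum_ix_i<-m_0\ell^d\}$. Spin-flip symmetry of the zero-field measure gives, for large $\ell$,

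$$\pi(U)\le e^{-\theta m_0\ell^{d-1}/2},\qquad \pi(U_0)/\pi(U)\le3e^{-\theta\ell^{d-1}/2}.$$

Start from $\pi(\cdot|U)$. The law stays below $\pi/\pi(U)$ at all times. By detailed balance, the probability of leaving $U$ before time $t$ is then at most $t\ell^d\pi(U_0)/\pi(U)$. For $t=e^{\theta\ell^{d-1}/4}$ and large $\ell$ this is below $1/2$, so $\max K_t\ge1/[2\pi(U)]$.

For a sample made of uncoupled copies of this cube, the propagators multiply. Thus $\ln\max K_t\ge cN(\ln t)^{-1/(d-1)}$, which matches Eq. (12).

## 4. Heterogeneous aging dynamics: symmetries of the action

### 4.1 Time-reparametrization invariance in a single sample

**Result 2.** *For any sequence of samples obeying (7), any initial laws and any event $E$, the limit*

$$S_\infty(E)=\lim_{\min_k\tau_k\to\infty}S_\tau(E)\tag{20}$$

*exists, with no restriction on the ratios of the gaps. In particular, let $h$ be increasing with $h(0)=0$, and let $\tau_k^h=h(t_k)-h(t_{k-1})$. Then*

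$$S_{\tau^h}(E)-S_\tau(E)\to0\tag{21}$$

*whenever all the $\tau_k$ and all the $\tau_k^h$ diverge.*

Thus a given pattern of local correlations has the same limiting action whether it occurs at the times $t_k$ or at the times $h(t_k)$. For times proportional to a waiting-time $t_w\to\infty$, one may take $h$ to be a dilation, any positive power or an exponential.

To prove the result, insert Eq. (10) in Eq. (8). If $\tau'_k\ge\tau_k\ge3$ for all $k$, then

$$S_{\tau'}(E)\le S_\tau(E)+\sum_k\epsilon(\tau_k).\tag{22}$$

Take the upper limit as $\min\tau'_k\to\infty$, and then the lower limit as $\min\tau_k\to\infty$. The upper limit of the action does not exceed its lower limit, so Eq. (20) follows.

The inequality used holds history by history. The same proof therefore applies to generating functionals $N^{-1}\ln\mathbb P_\tau[e^{\mathcal J}]$, for any source term with $|\mathcal J(\mathbf x)|\le cN$. It also applies after averaging over any uniformly bounded disorder, such as $\pm J$ couplings.

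By Eq. (12), $S_\infty(E)$ is at least the action of $E$ under the equilibrium measure $\Pi$. Events that are exponentially rare in equilibrium therefore keep a positive action.

### 4.2 Soft modes and the fluctuation-dissipation curve

Reparametrizations of the typical evolution have an action that can be bounded explicitly. Let all $\tau_k\ge12$, and put $m=2\lambda-1$ and $\Gamma=2N\sum_k\epsilon(\tau_k/4)$. Write

$$\mathbb P_\tau=\Pi\,e^{\Gamma-\Phi},\qquad \mathbb P_{\lambda\tau}=\Pi\,e^{\Gamma-\tilde\Phi}.$$

Equation (19), summed over the intervals, gives $\Phi\le m\tilde\Phi$. By Jensen's inequality,

$$\mathbb P_\tau(E_L)\ge e^\Gamma\,\Pi\big[1_{E_L}e^{-\tilde\Phi}\big]^m=e^{-(m-1)\Gamma}\,\mathbb P_{\lambda\tau}(E_L)^m .$$

Suppose now that $S_{\tau^*}(E)=0$ for some gaps $\tau_k^*\ge12\lambda$. This is the case if $E$ describes the typical behaviour at those times. Apply the last inequality with gaps $\tau^*/\lambda$, and then Eq. (22). The result is

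$$S_\tau(E)\le4\lambda\sum_k\epsilon\Big(\frac{\tau_k^*}{4\lambda}\Big)\qquad\text{whenever }\tau_k\ge\tau_k^*/\lambda\text{ for all }k.\tag{23}$$

At vanishing cost, each interval of a typical history can be independently stretched by any factor or compressed by any fixed factor.

Equations (20)–(23) remain valid if the Hamiltonian is changed at the observation times, since each interval was treated separately. One only has to use the Gibbs measure of the $k$-th interval as the $k$-th factor of $\Pi$.

In particular, switch on fields $a\xi_i$ at $t_w=t_1$, with $\xi_i=\pm1$ and fixed $a>0$. At $t=t_2$ measure

$$C=N^{-1}\sum_ix_i^1x_i^2,\qquad\chi=(aN)^{-1}\sum_i\xi_ix_i^2 .$$

The slow branch of the global curve $\chi(C)$ consists of the limit points of the typical values of this pair as $t_w$ and $t-t_w$ diverge. A neighbourhood of such a point has zero action along one sequence of times. By Eq. (20), its action tends to zero along every sequence with diverging gaps. The whole slow branch is therefore a valley of zero limiting action, as proposed in Refs. [4,5].

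### 4.3 Soft modes beyond reparametrizations

For a permutation $\sigma$ of $\{1,\dots,n\}$, let $E^\sigma$ be the image of $E$ under the corresponding permutation of $x^1,\dots,x^n$.

**Result 3.** *For a time-independent Hamiltonian, under the assumptions of Result 2,*

$$S_\infty(E^\sigma)\le(n+1)\,S_\infty(E).\tag{24}$$

Fix $\tau$ and $L$. Put $\epsilon=\epsilon(\min_k\tau_k)$, $I=-\ln\mathbb P_\tau(E_L)$ and $Q=\mathbb P_\tau(\cdot|E_L)$. By Eqs. (8) and (12),

$$I=D(Q\|\Pi)+\sum_ka_k,\qquad a_k=-Q\big[\ln K_{\tau_k}(x^{k-1},x^k)\big]\ge-N\epsilon .$$

Hence $D(Q\|\Pi)\le I+nN\epsilon$.

For $j<l$, the kernel $K_{t_l-t_j}(x^j,x^l)$ is the average of $\prod_{j<k\le l}K_{\tau_k}$ over independent equilibrium values of the intermediate configurations. Apply Jensen's inequality with the law of these configurations under $Q$, given $x^j$ and $x^l$. The conditional relative entropy that appears is on average at most $D(Q\|\Pi)$, by the chain rule. Thus

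$$Q\big[\ln K_{t_l-t_j}(x^j,x^l)\big]\ge-\sum_{j<k\le l}a_k-D(Q\|\Pi)\ge-I-nN\epsilon .$$

Result 1 and the symmetry of $K$ then give, for every $u\ge t_n$ and every pair $j\ne l$,

$$Q\big[\ln K_u(x^j,x^l)\big]\ge-I-(n+1)N\epsilon .$$

The permuted law $Q^\sigma$ is supported on $E_L^\sigma$, and $D(Q^\sigma\|\Pi)=D(Q\|\Pi)$. For gaps $\tau_k'\ge t_n$ we obtain

$$-\ln\mathbb P_{\tau'}(E_L^\sigma)\le D(Q^\sigma\|\mathbb P_{\tau'})\le(n+1)I+n(n+2)N\epsilon .$$

Divide by $N$ and let $L$, then $\tau'$, then $\tau$ diverge. This proves Eq. (24).

Suppose that the system ages, in the sense that the typical values of $C(t_2,t_1)$ and $C(t_3,t_1)$ tend to $q$ and $q'<q$ along some sequence with diverging gaps. Exchanging the second and third times shows that the event

$$C(t_3,t_1)\ge C(t_2,t_1)+(q-q')/2$$

has zero limiting action. In this event the system recovers memory that it had lost. No field $C_v(t,t_w)=f(h_v(t)/h_v(t_w))$, with $f$ decreasing and the $h_v$ increasing, can produce it. Local reparametrizations therefore do not exhaust the flat directions.

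### 4.4 The disorder-averaged action

References [3,5–7] concern disorder-averaged quantities. For these we can identify the limit. Let the $J_A$ be independent, and let an overline denote their average. Assume that for some $\kappa$

$$\overline{\exp(J_A^2/\kappa^2)}\le2\quad\text{for all }A,\qquad \mathrm{Prob}(|J_A|\le\eta)\ge\eta/\kappa\quad\text{for }|A|\ge2,\ 0<\eta\le1 .\tag{25}$$

This covers Gaussian couplings of any mean and bond-diluted bounded couplings, with or without fields. Let $p$ be independent of the couplings, as in a quench from infinite temperature.

**Result 4.** *There are constants $c$ and $t_*$, depending only on $d,R,\beta,b_0,\kappa,n$, such that for every $L$, every history with $p(x^0)>0$ and all gaps $\tau_k\ge t\ge t_*$,*

$$\frac1N\left|\,\ln\overline{\mathbb P_\tau(\mathbf x)}-\ln\overline{\Pi(\mathbf x)}\,\right|\le c\,\frac{(\ln\ln t)^2}{(\ln t)^{1/(d-1)}} .\tag{26}$$

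*The rates may differ from one interval to the next, provided they obey detailed balance and Eq. (2).*

The measure $\overline\Pi$ contains neither the times nor the rates. Up to the error in Eq. (26), the whole averaged action is therefore invariant under reparametrizations, under permutations of the times and under changes of the kinetic rule.

The invariance is even local. One may give spin $i$ its own clock by multiplying its rate in interval $k$ by any $\gamma_{ik}\in[\gamma,1]$, with $\gamma>0$ fixed. This only adds $\ln(1/\gamma)$ to $b_0$. The limit is unchanged, however rapidly the $\gamma_{ik}$ vary in space.

For the proof, set $M=b_0+2\beta\nu\ln\ell$, and let $\ell$ be the largest integer with $\alpha\le\sqrt t$. Then $\ell$ is of order $(\ln t/\ln\ln t)^{1/(d-1)}$. It suffices to bound the left side of Eq. (26) by $c\,\ell^{-1}\ln\ell$.

#### 4.4.1 The tilted disorder and the upper bound

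Fix the history. Let $\langle\cdot\rangle$ denote the disorder average with the extra weight $\prod_{k=1}^n\pi(x^k)$, normalized. By Eq. (8),

$$\overline{\mathbb P_\tau(\mathbf x)}\Big/\,\overline{\Pi(\mathbf x)}=\Big\langle\prod_kK_{\tau_k}(x^{k-1},x^k)\Big\rangle .\tag{27}$$

We have $|\partial\ln\pi(x)/\partial J_A|\le2\beta$. Given all the other couplings, the tilted law of $J_A$ thus has a density $\omega$ with respect to its original law such that

$$c^{-1}e^{-2\beta n|J_A|}\le\omega(J_A)\le c\,e^{2\beta n|J_A|}.\tag{28}$$

By Eq. (18), the product in Eq. (27) is at most $e^{n\Delta}$. For large $t$ we have $3\alpha/(t-2)\le1/\ell$. If $b_i>M$, the largest $|J_A|$ with $A\ni i$ exceeds $\ln\ell$, and $b_i$ is at most a constant times this coupling. Hence

$$n\Delta\le\frac{cN}{\ell}+\sum_A\psi(J_A),\qquad\psi(J)=c\,|J|\big(\ell^{-1}+1_{|J|>\ln\ell}\big).$$

Use $e^\psi-1\le\psi e^\psi$ and $1_{|J|>\ln\ell}\le e^{|J|}/\ell$. Equations (25) and (28) then show that the average of $e^{\psi(J_A)}$, given the other couplings, is at most $1+c/\ell$. Removing the factors one at a time, of which there are at most $\nu N$, we find $\langle e^{n\Delta}\rangle\le e^{cN/\ell}$.

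#### 4.4.2 Weakly coupled blocks and the lower bound

Cut the sample into $m\le N$ blocks of side $\ell$, allowing shorter ones at the far faces. At most $cN/\ell$ sets $A$ meet more than one block. We call these sets crossing.

Let $G$ be the event that all $|J_A|\le\ln\ell$ and that, for every crossing set,

$$|J_A|\le\eta\equiv(4\cdot3^d\beta\nu\ell^d)^{-1}.$$

By Eqs. (25) and (28), the requirement on a crossing coupling has conditional probability at least $\eta/c$. The requirement on any other coupling has conditional probability at least $1-c/\ell$. Thus

$$\langle1_G\rangle\ge e^{-cN\ell^{-1}\ln\ell}.$$

It remains to show that, on $G$, for all $x,y$ and all $u\ge t$,

$$K_u(x,y)\ge e^{-cN\ell^{-1}\ln\ell}.\tag{29}$$

On $G$ all $b_i\le M$. Let $W(\mu,\mu')$ be the smallest expected number of disagreeing blocks among couplings of two laws. Let $T$ be the Markov step that picks a block uniformly and resamples it from its conditional Gibbs measure.

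The crossing terms that meet a block contribute at most $\beta\nu\ell^d\eta$ to $\beta H$ in absolute value. Any two conditional laws of that block therefore differ by at most $2\beta\nu\ell^d\eta=3^{-d}/2$ in total variation. A single disagreeing block is repaired with probability $1/m$. It creates a disagreement in one of its fewer than $3^d$ neighbours with total probability at most $1/(2m)$.

By path coupling [22], a contraction for configurations that differ in one block extends to all pairs of laws. So $T$ contracts $W$ by the factor $1-1/(2m)$. Since $\pi T=\pi$, the triangle inequality gives, for any $\mu=\rho\pi$,

$$W(\mu,\pi)\le2m\,W(\mu,\mu T)\le2\sum_V\mu\big[\|\mu_V-\pi_V\|_{\rm TV}\big]\le\sqrt{2m\alpha\,\mathcal E(\sqrt\rho)} .\tag{30}$$

Here $\mu_V$ is the conditional law of block $V$ given the rest. The last step uses Pinsker's inequality, Cauchy-Schwarz and the bound $\sum_V\mu[D(\mu_V\|\pi_V)]\le\alpha\,\mathcal E(\sqrt\rho)$, which follows from Eq. (13).

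Take $\mu=P_s(x,\cdot)$, so that $\rho=K_s(x,\cdot)$. The entropy $D(\mu\|\pi)$ is initially at most $MN$. It decreases at the rate $\sum_ew_e\nabla\rho\,\nabla\ln\rho\ge4\mathcal E(\sqrt\rho)$. Hence $\mathcal E(\sqrt\rho)\le MN/t$ for some $s\in(0,t/4]$. By Eq. (30), we can then couple $y\sim\mu$ and $y'\sim\pi$ so that the mean number of disagreeing spins is at most

$$\ell^dN\sqrt{2M}\,t^{-1/4}\le N/\ell$$

for large $t$.

By Eq. (4), $K_{s+1/\ell}(x,y')\ge K_s(x,y)P_{1/\ell}(y',y)$. Take logarithms and average over the coupling. Using Eq. (5) and $\mu[\ln\rho]\ge0$, we get

$$\pi\big[\ln K_{s+1/\ell}(x,\cdot)\big]\ge-\frac N\ell\,(1+M+\ln\ell).$$

By Eq. (4) and Jensen's inequality, $\pi[\ln K_u(x,\cdot)]$ is nondecreasing in $u$. The same lower bound thus holds for every $x$ at all times beyond $t/2$. Finally, for $u\ge t$,

$$\ln K_u(x,y)\ge\pi\big[\ln K_{u/2}(x,\cdot)\big]+\pi\big[\ln K_{u/2}(y,\cdot)\big]\ge-\frac{2N}{\ell}\,(1+M+\ln\ell).$$

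This is Eq. (29). Restricting the average in Eq. (27) to $G$ gives the lower bound, and Result 4 is proved.

## 5. Conclusions

Asymptotic time-reparametrization invariance of the action per spin follows from detailed balance, positive flip rates and a finite interaction range. It holds sample by sample, and it needs neither disorder nor an assumed separation of time-scales. The zeros of the limiting action have the larger symmetry of permutations of the times. For the Gaussian EA model the whole averaged action has this symmetry, because its limit is the action of equilibrium replicas.

These results concern Ising spins with single-flip dynamics, observed at an arbitrary but fixed number of times, with responses measured at a fixed field amplitude. They apply to coarsening ferromagnets as well as to spin glasses. The differences reported between these two classes [23] concern typical fluctuations, which the limiting action per spin does not resolve. For the same reason we make no claim about Gumbel-like distributions or about the width of the valley around $\chi(C)$.

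The lower bound in Result 4 uses atypical samples. Whether the limit $S_\infty$ of a typical sample also equals the equilibrium action remains open.
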